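\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\iy}{\infty}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\fc}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Realigning random states at the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic probability that the realignment criterion detects a random state on $\C^a\otimes\C^b$ induced by an environment $\C^s$, uniformly in all three dimensions. When $a=b=d$, the transition takes place at $s=\gamma(d^2+2d-\frac32)+\sqrt\gamma-\frac25$, where $\gamma=(8/3\pi)^2$, and has a Gaussian profile with standard deviation $3\gamma/2$. For general $b\geq a\to\iy$ the profile is again Gaussian, with an explicit center and a width of order $a/b$. On both sides of the threshold we find the exponent of the probability of the atypical outcome, up to a constant factor. We also settle the critical case $s=a^2$ when $a$ is fixed.
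\end{abstract}

\maketitle

\section*{Introduction}

The realignment criterion of Chen--Wu and Rudolph \cite{cw,rud} is one of the standard computable tests for entanglement. The strength of such a test can be measured on random induced states, by asking how large the environment may be before the test stops working. On $\C^d\otimes\C^d$, the critical dimension $s$ of the environment is $4d^2$ for partial transposition \cite{aub}, while entanglement itself persists up to $d^3$, within logarithmic factors \cite{asy}.

For realignment, Aubrun and Nechita \cite{an} found the threshold $\gamma d^2$, with $\gamma=(8/3\pi)^2$. They proved that the state is detected for $s\leq(\gamma-\e)d^2$, and undetected for $s\geq(\gamma+\e)d^2$, outside events of probability at most $C\exp(-c\max(s,d^{1/4}))$ and $C\exp(-cs)$ respectively. On $\C^a\otimes\C^b$ with $a$ fixed and $b\to\iy$, they obtained the threshold $a^2$, the value $s=a^2$ being left undecided. Later work includes a bound on the unbalanced threshold through the average purity \cite{amgs}, replica computations for random tensor networks \cite{mrw}, and estimates for other families of criteria \cite{llcm,lm}. To our knowledge, the results of \cite{an} have remained the sharpest ones for realignment.

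In this paper we describe the transition itself, for all dimensions. In the balanced case, we show that uniformly in $s$, as $d\to\iy$,
\begin{equation}\label{eq:balanced}
\P(\textnormal{detection})=\Phi\left(\frac{\gamma(d^2+2d-\frac32)+\sqrt\gamma-\frac25-s}{3\gamma/2}\right)+o(1),
\end{equation}
where $\Phi$ is the standard normal distribution function. Since $3\gamma/2\approx1.08$, adding seven dimensions to the environment brings the probability from above $99\%$ to below $1\%$, for every large $d$. We prove such a formula for all $b\geq a\to\iy$, with no condition on the growth of $b$.

We also obtain the correct exponents away from the threshold. For $a=b=d$ and $s$ proportional to $d^2$, the atypical outcome has probability $\exp(-\Theta(d^4))$ below the threshold and $\exp(-\Theta(d^3))$ above it. In particular, the states violating the criterion fill a fraction $\exp(-\Theta(d^3))$ of the volume of all states.

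Our starting point is the realigned Wishart model of \cite{an} and its moment expansion. Moments alone do not give \eqref{eq:balanced}: the mean of a trace norm of size $d^2$ is needed to precision $o(1)$, and the square root is singular at the edge of the spectrum. We deal with this through a resolvent equation and a self-improving variance bound for partial traces of the resolvent.

Section \ref{sec:results} states the main theorems. Section \ref{sec:wishart} formulates the underlying result on Wishart matrices, from which Section \ref{sec:states} derives the Gaussian profile. Sections \ref{sec:gauss} and \ref{sec:moments} contain norm bounds and moment formulas, and Section \ref{sec:proof} proves the Wishart result. The exponents are obtained in Section \ref{sec:tails}. Section \ref{sec:fixed} treats the case of fixed $a$, where the limit is not Gaussian.

\section{Background and main results}\label{sec:results}

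\subsection{Realignment of random states}

Throughout, $2\leq a\leq b$ and
\[ n=ab,\qquad r=a/b,\qquad M=a^2=rn,\qquad N=b^2,\qquad y=M/N=r^2. \]
We write $\|\cdot\|_p$ for the Schatten norms. The realignment of an operator $T$ on $\C^a\otimes\C^b$ is the $M\times N$ matrix $T^R_{ik,jl}=T_{ij,kl}$, and $T^\Gamma$ is its partial transpose. Separable states satisfy $\|\rho^R\|_1\leq1$; a state is \emph{detected} if $\|\rho^R\|_1>1$.

Let $\rho=\tr_{\C^s}|\psi\rangle\langle\psi|$, with $\psi$ uniform on the unit sphere of $\C^a\otimes\C^b\otimes\C^s$. The choice $s=n$ gives the normalized Lebesgue measure on states \cite{zs}. We study
\[ p(a,b,s)=\P(\|\rho^R\|_1>1). \]

\subsection{The critical window}

Let $\nu$ be the Marchenko--Pastur law of parameter $y$, with density $\sqrt{4y-(x-1-y)^2}/(2\pi yx)$ on $J=[(1-r)^2,(1+r)^2]$. For a function $\varphi$ on $J$, put
\[ \fc{\varphi}_k=\frac1{2\pi}\int_0^{2\pi}\varphi(|1+re^{i\theta}|^2)\cos k\theta\,d\theta . \]
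Integration by parts gives $\fc{\varphi}_1=r\int x\varphi'(x)\,d\nu$. Define the following functions of $r$:
\[ \ell_k=\fc{\sqrt{x}}_k,\qquad \kappa=\int\sqrt x\,d\nu=\frac{2\ell_1}{r},\qquad \sigma^2=2\sum_{k\geq1}k\ell_k^2 . \]
We have $1/\sqrt2\leq\kappa\leq1$ and $r/2\leq\sigma\leq r$. As $r\to0$,
\begin{equation}\label{eq:smallr}
\ell_0=1+O(r^2),\qquad \ell_2=O(r^2),\qquad \kappa=1+O(r^2),\qquad \sigma\sim r/\sqrt2 .
\end{equation}
For large $a$, let $s_*=s_*(a,b)$ be the unique positive solution of
\begin{equation}\label{eq:sstar}
a\sqrt{s_*}-\sqrt{1+rs_*}=\kappa a^2+\frac{1-3\ell_0}{2}+\frac{2\ell_2}{r\kappa^2}.
\end{equation}
In particular $s_*\sim\kappa^2a^2$. Here is the main result.

\begin{theorem}\label{thm:window}
We have
\[ \lim_{a\to\iy}\ \sup_{b\geq a,\ s\geq1}\left|\,p(a,b,s)-\Phi\left(\frac{s_*-s}{2\kappa\sigma}\right)\right|=0 . \]
\end{theorem}

For $r=1$ one finds $\ell_k=\frac4\pi\frac{(-1)^{k+1}}{4k^2-1}$, so $\kappa=8/3\pi$ and $\sigma=2/\pi$. Equation \eqref{eq:sstar} becomes $(d-1)\sqrt{s_*}=\kappa d^2+\frac12-\frac{9\kappa}4-\frac1{5\kappa}+o(1)$, which gives \eqref{eq:balanced}.

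\subsection{Away from the threshold}

\begin{theorem}\label{thm:tails}
For every $\e\in(0,1)$ there are positive constants $c,C,a_0$ such that, for all $b\geq a\geq a_0$:
\begin{enumerate}
\item If $2\leq s\leq(1-\e)\kappa^2a^2$, then
\[ (s/a^2)^{Cabs}\leq 1-p(a,b,s)\leq (s/a^2)^{cabs}. \]
\item If $s\geq(1+\e)\kappa^2a^2$, then
\[ \exp(-2bs)\leq p(a,b,s)\leq\exp(-cbs). \]
\end{enumerate}
\end{theorem}

For $s=1$ the state is pure and $p=1$. We do not identify the best constants in these exponents. The remaining regime, in which $a$ stays bounded, is covered by Theorem \ref{thm:fixed}.

\section{The trace norm of a realigned Wishart matrix}\label{sec:wishart}

Let $X$ be an $n\times s$ matrix of independent standard complex Gaussians, and put
\[ W=XX^*,\qquad H=\frac{W-s\Id}{\sqrt s},\qquad \xi=\frac{\tr W}{ns}-1 . \]
Fix orthonormal bases $(A_i)_{i\leq M}$ and $(B_j)_{j\leq N}$ of the Hermitian matrices of sizes $a$ and $b$, with $A_1=\Id/\sqrt a$ and $B_1=\Id/\sqrt b$. Up to unitary factors on both sides, $T^R$ is the matrix with entries $\tr(T\,A_i\otimes B_j)$. Conversely, for an $M\times N$ matrix $U$ we write $\widehat U=\sum U_{ij}A_i\otimes B_j$. Let $e,f$ be the first basis vectors of $\R^M,\R^N$, and define
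\[ Q_{ij}=\frac1b\tr(H\,A_i\otimes B_j),\qquad S=QQ^T,\qquad P=Q+\tau ef^T,\qquad \tau=\sqrt{rs}. \]
The entries of $Q$ are real, centered and uncorrelated, with variance $1/N$, and
\[ \|W^R\|_1=b\sqrt s\,\|P\|_1 . \]

By the \emph{critical regime} we mean a sequence of triples $(a,b,s)$ with $a\to\iy$, along which $r$ converges in $[0,1]$ and $s/a^2$ converges in $(0,\iy)$. Then $n/s\asymp1/r$ and $b\sqrt s\asymp n$.

\begin{theorem}\label{thm:wishart}
In the critical regime, the following hold.
\begin{enumerate}
\item $\E\|Q\|_1=\kappa M+\frac{1-\ell_0}{2}+\frac{2n}{s}\ell_2+o(r)$.
\item If $\lim r>0$, then $\|Q\|_1-\E\|Q\|_1$ is asymptotically centered normal with variance $\sigma^2+\frac{4n}{s}\ell_1^2$. If $r\to0$, then $r^{-1}(\|Q\|_1-\E\|Q\|_1-M\xi)$ converges in law to $\mathcal N(0,\frac12)$.
\item $\|P\|_1-\|Q\|_1=\sqrt{1+rs}-\ell_0+o_\P(r)$.
\end{enumerate}
\end{theorem}

\section{From Wishart matrices to states: proof of Theorem \ref{thm:window}}\label{sec:states}

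We realize $\rho$ as $W/\tr W$, which is independent of $\tr W$. Put
\[ \Xi=a\sqrt s\,\|\rho^R\|_1,\qquad \mu=\kappa M+\sqrt{1+rs}+\frac{1-3\ell_0}{2}+\frac{2n}{s}\ell_2 . \]

\begin{proposition}\label{prop:clt}
In the critical regime, $(\Xi-\mu)/\sigma$ converges in law to $\mathcal N(0,1)$.
\end{proposition}

\begin{proof}
We have $\|P\|_1=(1+\xi)\Xi$, and $\sqrt{ns}\,\xi$ is asymptotically standard normal.

Suppose $\lim r>0$. By Theorem \ref{thm:wishart}, $\|P\|_1-\mu$ is asymptotically centered normal with variance $\sigma^2+4\ell_1^2n/s$, and it equals $(\Xi-\mu)+\kappa M\xi+o_\P(1)$. The two summands are independent, and the second is asymptotically normal with variance $\kappa^2M^2/(ns)=4\ell_1^2n/s$. Dividing characteristic functions gives the claim.

Suppose $r\to0$. By \eqref{eq:smallr}, $\mu-M=O(rM)$, while $M\xi=O_\P(\sqrt r)$. Hence
\[ (1+\xi)(\Xi-\mu)=\|P\|_1-\mu-\mu\xi=\|Q\|_1-\E\|Q\|_1-M\xi+o_\P(r), \]
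and we conclude since $\sigma\sim r/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
It is enough to consider sequences along which $r$ converges and $s/(\kappa^2a^2)$ has a limit in $[0,\iy]$. If this limit is not $1$, apply Theorem \ref{thm:tails}, whose proof does not use Theorem \ref{thm:window}. If it is $1$, then $2n\ell_2/s=2\ell_2/(r\kappa^2)+o(r)$. The derivative of $x\mapsto a\sqrt x-\sqrt{1+rx}$ is $1/(2\kappa)+o(1)$ between $s$ and $s_*$, so
\[ \mu-a\sqrt s=(1+o(1))\frac{s_*-s}{2\kappa}+o(r). \]
Detection is the event $\Xi>a\sqrt s$, and Proposition \ref{prop:clt} applies.
\end{proof}

\section{Background on Gaussian concentration and norm bounds}\label{sec:gauss}

We refer to \cite{as} for nets, Gaussian isoperimetry and norms of Gaussian matrices. We also use the uniform Hanson--Wright inequality \cite{adam}: if $\mathcal T$ is a bounded set of Hermitian operators on $\C^{ns}$ and $Z=\sup_{T\in\mathcal T}(\langle X,TX\rangle-\tr T)$, then with probability at least $1-2e^{-x}$,
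\begin{equation}\label{eq:hw}
|Z-\E Z|\leq C\Big(\sqrt x\,\E\sup_{\mathcal T}|TX|+x\sup_{\mathcal T}\|T\|_\iy\Big).
\end{equation}
From here to the end of Section \ref{sec:proof} we work in the critical regime.

\begin{lemma}\label{lem:norms}
For some constant $R\geq4$, the event
\[ \cG=\{\|W\|_\iy\leq Rn,\ \|H^\Gamma\|_\iy\leq Rb,\ \|S\|_\iy\leq R\} \]
has probability $1-O(e^{-n})$. If $r\to0$, then $\|S-\Id\|_\iy\to0$ in probability.
\end{lemma}

\begin{proof}
The bound on $W$ is standard, as $s\lesssim n$. For a unit vector $\phi\in\C^n$, apply \eqref{eq:hw} to the single operator $s^{-1/2}|\phi\rangle\langle\phi|^\Gamma\otimes\Id_s$, with $x=Cn$. This gives $|\langle\phi,H^\Gamma\phi\rangle|\lesssim\sqrt n+n/\sqrt s\lesssim b$, and a net argument bounds $\|H^\Gamma\|_\iy$.

Let $v\in\R^M$ be a unit vector and $A=\sum v_iA_i$. Then $Z=|Q^Tv|$ corresponds to the family $(b\sqrt s)^{-1}A\otimes B\otimes\Id_s$, with $B$ Hermitian and $\|B\|_2\leq1$. Moreover $\E Z^2=1$. If $Y$ denotes $X$ reshaped as a $b\times as$ matrix, then $|(A\otimes B\otimes\Id)X|\leq\|Y(A^T\otimes\Id_s)\|_\iy$. The mean of this norm is $O(\sqrt b+\sqrt s)$ by Chevet's inequality. So for $x\geq1$, with probability at least $1-2e^{-x}$,
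\[ \big||Q^Tv|-1\big|\lesssim\big((\sqrt b+a)\sqrt x+x\big)/n . \]
Take a $\frac14$-net of at most $9^M$ vectors $v$. The choice $x=Cn$ bounds $\|S\|_\iy$. The choice $x=CM$ gives $\|S-\Id\|_\iy\lesssim b^{-1/2}+r$ with probability tending to $1$.
\end{proof}

Whenever we restrict an expectation to $\cG$, the integrand will have $L^2$ norm bounded by a power of $n$. The resulting errors $O(e^{-cn})$ are omitted. On $\cG$, the differential of $X\mapsto Q$ has norm at most $2\|X\|_\iy/(b\sqrt s)\lesssim n^{-1/2}$. With this convention, the Gaussian Poincar\'e inequality gives, for locally Lipschitz $\phi$,
\begin{equation}\label{eq:poincare}
\Var\phi(Q)\lesssim n^{-1}\E\|\nabla\phi(Q)\|_2^2 .
\end{equation}

\section{Moment formulas to second order}\label{sec:moments}

Let $m_p=\int x^p\,d\nu$, and define
\begin{gather*}
\Lambda(\varphi)=\frac{\varphi((1-r)^2)+\varphi((1+r)^2)}{4}-\frac{\fc{\varphi}_0}{2}+\frac{2n}{s}\fc{\varphi}_2,\\
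V(\varphi)=2\sum_{k\geq1}k\fc{\varphi}_k^2+\frac{4n}{s}\fc{\varphi}_1^2 .
\end{gather*}
The functional $\Lambda$ vanishes on constants. Using Taylor's formula for the first bound,
\begin{equation}\label{eq:Lambda}
|\Lambda(\varphi)|\lesssim r\max_J(|\varphi'|+|\varphi''|),\qquad |\Lambda(\varphi)|\lesssim r^{-1}\max_J|\varphi| .
\end{equation}

We compare $Q$ with the \emph{Gaussian model}, an $M\times N$ matrix with independent real $\mathcal N(0,1/N)$ entries. For that model, when $\lim r>0$ and $\varphi$ is a polynomial, $\tr\varphi(S)-M\int\varphi\,d\nu$ is asymptotically normal. Its mean and variance are given by $\Lambda$ and $V$ without the terms in $n/s$ \cite{bs,lp}.

\begin{proposition}\label{prop:moments}
Let $\varphi$ be a real polynomial and $p\geq1$.
\begin{enumerate}
\item $\E\tr\varphi(S)=M\int\varphi\,d\nu+\Lambda(\varphi)+o(r)$.
\item If $\lim r>0$, then $\tr\varphi(S)-\E\tr\varphi(S)$ is asymptotically $\mathcal N(0,V(\varphi))$.
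\item If $\lim r>0$, then $e^TS^pe-m_p$, $f^T(Q^TQ)^pf-ym_p$ and $e^TS^{p-1}Qf$ tend to $0$ in probability.
\item $\E e^T(S-\Id)^2e\leq2y+6r/s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal S_k^o$ be the set of permutations of $[k]$ without fixed points, and let $\#\pi$ count cycles. As in \cite{an}, centering removes the fixed points from the Wick formula:
\begin{equation}\label{eq:wick}
\E\prod_{l=1}^k\tr(HC_l)=\sum_{\pi\in\mathcal S_k^o}s^{\#\pi-k/2}\prod_{(l_1\cdots l_q)\in\pi}\tr(C_{l_1}\cdots C_{l_q}).
\end{equation}
Each expression to be studied is a sum of products of $k$ entries of $Q$. Let $\delta_1$ be the involution of $[k]$ exchanging positions that share a summed row index. Its fixed points, $j_1$ in number, are the positions contracted with $e$. Define $\delta_2$ and $j_2$ in the same way for columns. Since $\sum A_i\otimes A_i$ is the flip operator, $\pi$ contributes
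\[ b^{-k}s^{\#\pi-k/2}a^{\#(\pi\delta_1)-j_1/2}b^{\#(\pi\delta_2)-j_2/2}. \]
Let $v_i$ be the number of orbits of the group $\langle\pi,\delta_i\rangle$. Euler's formula reads $\#\pi+\#\delta_i+\#(\pi\delta_i)=k+2v_i-2g_i$, where $g_i\geq0$ is the total genus of the map $(\pi,\delta_i)$. The contribution of $\pi$ therefore equals
\begin{equation}\label{eq:weight}
(n/s)^{k/2-\#\pi}\,M^{v_1-g_1-j_1/2}\,N^{v_2-g_2-j_2/2-k/2}.
\end{equation}
Form the bipartite multigraph whose vertices are these $v_1+v_2$ orbits and whose edges are the cycles of $\pi$. The successive entries in a matrix product describe a walk on this graph, which is closed for a trace. A joint cumulant of traces is the sum over connected graphs, and these satisfy $v_1+v_2\leq\#\pi+1$.

\smallskip\noindent\emph{Pairings.} By \eqref{eq:wick}, pairings contribute exactly the value for the Gaussian model. In a cumulant of $j$ traces, a pairing glues $j$ polygons into a connected surface, so $v_1+v_2-k/2\leq2-j$. Hence the cumulants of the Gaussian model converge to those of the normal law quoted above. For $\E\tr S^p$ the weights are $y^{p-v_2}M^{v_1+v_2-p}$. Those with $v_1+v_2=p+1$ sum to $Mm_p$. Those with $v_1+v_2=p$ sum to a polynomial in $y$, which must be the Gaussian part of $\Lambda(x^p)$. The others are $O(y/M)=o(r)$.

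\smallskip\noindent\emph{Proof of (1).} Take $\varphi=x^p$ and $\#\pi<p$. Since $v_2\leq\#\pi$, the weight \eqref{eq:weight} is at most
\[ (n/s)^{p-\#\pi}y^{p-v_2}M^{v_1+v_2-p-g_1-g_2}\lesssim rM^{v_1+v_2-p-g_1-g_2}. \]
This is $o(r)$ unless $\#\pi=p-1$, the graph is a tree, and $g_1=g_2=0$. A closed walk crosses each edge of a tree an even number of times. So $\pi$ consists of one $4$-cycle and of transpositions.

Between the four crossings of the special edge, the walk makes two excursions on each side. Each side thus determines a pairing of the four crossings. Transpositions of $\pi$ are vertices of degree two in the map $(\pi,\delta_i)$, and can be erased without changing the genus. Hence $g_i=0$ if and only if the pairing on side $i$ is noncrossing for the $4$-cycle. Each of the three pairings of four points is crossing for exactly two of the six $4$-cycles. Here the two pairings are different, so \emph{two} cycles remain.

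It remains to count the walks. The series $\omega=\sum_{p\geq1}m_px^p$ satisfies $\omega=x(1+\omega)(1+y\omega)$. The factors $1+\omega$ and $1+y\omega$ are the weighted generating functions of excursions from a row vertex and from a column vertex. Mark one of the two row-to-column crossings of the special edge; it has $p$ possible positions. By Lagrange inversion, the total contribution is
\[ \frac{2n}{s}\,y\,\frac p2\,[x^p]\,\omega^2=\frac{2n}{s}\sum_l\binom pl\binom p{l+2}y^{l+1}=\frac{2n}{s}\fc{x^p}_2 . \]

\smallskip\noindent\emph{Proof of (2).} In a cumulant of $j\geq2$ traces, the weights are $O(M^{v_1+v_2-k/2-g_1-g_2})$. As before, a non-pairing is negligible unless the graph is a tree, with one edge crossed four times and the others twice. Each walk crosses each edge an even number of times, so connectedness forces $j=2$, with the special edge shared by the two walks. The two sides now give the same pairing, so \emph{four} cycles remain. For the covariance of $\tr S^p$ and $\tr S^q$ we glue two trees along one edge of each, and get
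\[ \frac{4n}{s}\,\frac{(pMm_p)(qMm_q)}{MN}=\frac{4n}{s}\fc{x^p}_1\fc{x^q}_1 . \]
All cumulants of order at least three tend to $0$.

\smallskip\noindent\emph{Proof of (3) and (4).} In (3) the variances are $O(1/n)$ by \eqref{eq:poincare}. For the means, $j_1+j_2=2$, so the weights are $O(M^{\#\pi-k/2})$ and only pairings survive. Orthogonal invariance of the Gaussian model gives the stated values. For (4), $\E e^TSe=1$. In $\E e^TS^2e$ the pairings give $1+y+1/N$, and each $4$-cycle gives at most $n/(sN)=r/s$.
\end{proof}

\begin{lemma}\label{lem:purity}
Let $Z$ be a $j\times k$ standard complex Gaussian matrix, and let $T_{j,k}=\|ZZ^*-k\Id\|_2^2/(jk)$. Then $\E T_{j,k}=j$ and $\Var T_{j,k}=2+4j/k+2/(jk)$. If $j\to\iy$ and $j/k\to0$, then $T_{j,k}-j$ converges in law to $\mathcal N(0,2)$.
\end{lemma}

\begin{proof}
This classical fact also follows from \eqref{eq:wick}. With $\delta=(12)(34)\cdots$, the $q$th cumulant is $\sum k^{\#\pi-q}j^{\#(\pi\delta)-q}$, over $\pi\in\mathcal S^o_{2q}$ with $\langle\pi,\delta\rangle$ transitive. The cases $q=1,2$ are direct. Since $\#\pi\leq q$ and $\#\pi+\#(\pi\delta)\leq q+2$, each term is at most $j^{2-q}$ when $k\geq j$.
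\end{proof}

\section{Proof of Theorem \ref{thm:wishart}}\label{sec:proof}

\subsection{A resolvent equation}

We combine integration by parts with the Poincar\'e inequality, as in \cite{ht,lp}. For $z\notin(-\iy,0]$, put
\begin{gather*}
G=(S+z)^{-1},\qquad K=GQ,\qquad F=\Id-Q^TGQ=z(Q^TQ+z)^{-1},\\
g=M^{-1}\E\tr G,\qquad h=N^{-1}\E\tr F=1-y+yzg .
\end{gather*}
The function $m(z)=\int(x+z)^{-1}d\nu(x)$ solves $1=m(z+1-y+yzm)$. Consequently
\begin{equation}\label{eq:stability}
\cE:=M(1-zg-gh)=-M(g-m)\big(z+1-y+yz(g+m)\big).
\end{equation}
Define $\alpha(Z)=\sum Z_{ii'}A_iA_{i'}$ and $\beta(Z)=\sum Z_{jj'}B_jB_{j'}$. These maps are partial traces. They are positive and trace preserving, with $\alpha(\Id)=a\Id$ and $\beta(\Id)=b\Id$. Invariance under local unitaries gives $\E\alpha(G)=ag\Id$ and $\E\beta(F)=bh\Id$. Set
\[ u^2=\E\|\alpha(G)-ag\Id\|_2^2,\qquad v^2=\E\|\beta(F)-bh\Id\|_2^2 . \]

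\begin{lemma}\label{lem:loop}
If $|z|\leq n^4$ and $z$ is at distance at least $n^{-2}$ from $(-\iy,0]$, then
\begin{gather}
|\cE|\lesssim\frac{|z|\E\|GK\|_2^2}{Nn}+\frac{\E\|K\|_2^2}{n}+\frac{|h|u}{\sqrt b}+\frac{\sqrt a\,|g|v}{b}+\frac{uv}{n},\label{eq:E}\\
u^2\lesssim\frac1n\E\tr\big(\alpha(G^*G)\alpha(KK^*)\big),\qquad v^2\lesssim\frac1n\E\tr\big(\beta(F^*F)\beta(K^*K)\big).\label{eq:uv}
\end{gather}
\end{lemma}

\begin{proof}
For Hermitian $C$, Gaussian integration by parts along the vector field $X\mapsto CX/2$ gives
\[ \E[\tr(HC)\phi(H)]=\E\,D\phi(H)\Big[C+\frac{CH+HC}{2\sqrt s}\Big]. \]
Apply this with $C=A_i\otimes B_j$ and $\phi=K_{ij}$, and sum over $i,j$. The derivative
\[ \partial K_{ij}/\partial Q_{i'j'}=G_{ii'}F_{jj'}-K_{ij'}K_{i'j} \]
is symmetric under $(i,j)\leftrightarrow(i',j')$, so $CH$ and $HC$ contribute equally. As $\sum Q_{ij}K_{ij}=M-z\tr G$, we obtain
\begin{multline*}
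\cE=\frac zN\E(\tr G-Mg)^2-\frac1N\E\tr KK^T\\
-\frac1{N\sqrt s}\E\tr\big(H^\Gamma(\widehat K^\Gamma)^2\big)+\frac1{N\sqrt s}\E\tr\big(H\,\alpha(G)\otimes\beta(F)\big).
\end{multline*}
The first term is bounded by \eqref{eq:poincare}, since $\nabla\tr G=-2GK$. The next two are $O(\E\|K\|_2^2/n)$ by Lemma \ref{lem:norms}.

In the last term, split $\alpha(G)$ and $\beta(F)$ into mean and fluctuation. The product of the means contributes $0$, as $\E H=0$. For the mixed terms, use Cauchy--Schwarz with $\E\|\tr_{\C^b}H\|_2^2=a^2b$ and $\E\|\tr_{\C^a}H\|_2^2=ab^2$. For the product of the fluctuations, use $|\tr(H\,A\otimes B)|\leq b\|Q\|_\iy\|A\|_2\|B\|_2$. This proves \eqref{eq:E}.

Let $L_l$ be the Hermitian matrix with entries $\tr(A_lA_iA_{i'})$. For symmetric $Z$ and $Z'$,
\[ \tr(A_l\alpha(Z))=\tr(L_lZ),\qquad \sum_l\tr(L_lZL_lZ')=\tr(\alpha(Z)\alpha(Z')). \]
Thus $u^2=\sum_l\Var\tr(L_lG)$. Since $dG=-G\,dQ\,K^T-K\,dQ^T\,G$, the squared gradient of $\tr(L_lG)$ is at most $4\tr(L_lG^*GL_lKK^*)$. Both $G^*G$ and $KK^*$ are real symmetric, so \eqref{eq:poincare} gives the bound on $u$. The bound on $v$ follows in the same way from $dF=-F\,dQ^TK-K^TdQ\,F$.
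\end{proof}

\subsection{The mean}

Let $D(z)=\Lambda(x\mapsto(x+z)^{-1})$. From $\sqrt x=\frac1\pi\int_0^\iy\frac{x}{x+t}\frac{dt}{\sqrt t}$ we get
\begin{equation}\label{eq:integral}
\frac{\E\|Q\|_1-\kappa M-\Lambda(\sqrt x)}{r}=-\frac1\pi\int_0^\iy\Big(n(g-m)(t)-\frac{D(t)}{r}\Big)\sqrt t\,dt .
\end{equation}
Part (1) of the theorem says that this integral tends to $0$.

\smallskip\noindent\emph{Step 1: pointwise convergence.} The function $\tilde g=M^{-1}\E[\tr G\,|\,\cG]$ is analytic and locally bounded on $\Omega=\C\setminus[-R,0]$. Let $z$ range over a compact subset of $\Omega$, at first subject to the condition of Lemma \ref{lem:loop}. On $\cG$ the operator norms of $G,K,F$ are bounded, and $\|K\|_2^2\lesssim M$. So \eqref{eq:uv} gives $u^2\lesssim a^2/b$ and $v^2\lesssim a$, and then \eqref{eq:E} gives $|\cE|\lesssim r$. In other words,
\[ 1-\tilde g\,(z+1-y+yz\tilde g)=O(1/n). \]
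The left side is locally Lipschitz in $\Omega$, uniformly in $n$, so the condition on $z$ can be dropped.

By Proposition \ref{prop:moments}(1), $\tilde g-m\to0$ locally uniformly in $\Omega$. Moreover $(z+1-y+2yzm)^2=(z+1+y)^2-4y$ has its zeros in $[-4,0]$. The factorization \eqref{eq:stability} now shows that $n(\tilde g-m)$ is locally bounded in $\Omega$. So is $D/r$, by \eqref{eq:Lambda}. The Laurent coefficients at infinity of $n(\tilde g-m)-D/r$ tend to $0$ by Proposition \ref{prop:moments}(1). By Montel's theorem this function tends to $0$ throughout $\Omega$. Hence the integrand in \eqref{eq:integral} tends to $0$ for each $t>0$.

\smallskip\noindent\emph{Step 2: domination.} Let $C_0/n\leq t\leq n^4$, with $C_0$ a large constant. Since $G^2\leq G/t$ and $KK^T\leq G$, \eqref{eq:uv} gives the self-improving bound
\[ u^2\lesssim\frac{\E\|\alpha(G)\|_2^2}{nt}=\frac{u^2+a^3g^2}{nt}. \]
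For $C_0$ large enough it follows that $u\lesssim ag/\sqrt{bt}$. Also $0\leq F\leq\Id$ and $\E\|K\|_2^2\leq Mg$, so $v^2\lesssim ag$. Inserting these in \eqref{eq:E} and using \eqref{eq:stability},
\[ |\cE|\lesssim r\big(g+g^{3/2}+gh/\sqrt t\big),\qquad |g-m|\leq m|\cE|/M . \]
The equation for $m$ gives $(1+t)^{-1}\leq m\leq\min(t^{-1/2},t^{-1})$. At any $t$ where $g\leq2m$, we have $gh\leq\min(4,g)$, and therefore
\begin{equation}\label{eq:local}
n|g-m|\lesssim m\min(t^{-3/4},t^{-1}).
\end{equation}
In particular $|g/m-1|\lesssim n^{-1/4}$ at such a point. For $t\geq1$ we do have $g\leq1/t\leq2m$. By continuity in $t$, \eqref{eq:local} holds on the whole interval for large $n$. Hence $n|g-m|\sqrt t\lesssim\min(t^{-3/4},t^{-3/2})$ there, which is integrable.

By \eqref{eq:Lambda}, applied to $x/(x+t)$ separately for $r\leq\frac12$ and $r\geq\frac12$, we also have $|D|\sqrt t/r\lesssim\min(t^{-1/2},t^{-3/2})$ for all $t>0$.

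\smallskip\noindent\emph{Step 3: the two ends.} Both $g$ and $m$ lie between $1/(1+t)$ and $1/t$. So the range $t>n^4$ contributes $O(1/n)$ to $\int n|g-m|\sqrt t\,dt$. The range $t<C_0/n$ contributes
\begin{equation}\label{eq:edge}
\int_0^{C_0}|g^\sharp(z)-m^\sharp(z)|\sqrt z\,dz,\qquad g^\sharp(z)=\frac{g(z/n)}{\sqrt n},\quad m^\sharp(z)=\frac{m(z/n)}{\sqrt n}.
\end{equation}
The functions $g^\sharp,m^\sharp$ are Stieltjes transforms of positive measures on $[0,\iy)$. They are bounded at $z=C_0$, hence locally bounded in the right half-plane. By \eqref{eq:local} their difference tends to $0$ on $[C_0,\iy)$, hence everywhere in the half-plane by Vitali's theorem. As $zg^\sharp(z)$ and $zm^\sharp(z)$ are increasing, the integrand in \eqref{eq:edge} is $O(z^{-1/2})$. So \eqref{eq:edge} tends to $0$. Dominated convergence in \eqref{eq:integral} completes the proof of (1).

\subsection{Fluctuations}

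Let $\lambda_i$ be the singular values of $Q$. The ordered singular values are $1$-Lipschitz for the Hilbert--Schmidt norm. So for any polynomial $\phi$, \eqref{eq:poincare} gives
\begin{equation}\label{eq:varsv}
\Var\sum_i\phi(\lambda_i)\lesssim\frac1n\E\sum_i\phi'(\lambda_i)^2 .
\end{equation}

Suppose $\lim r>0$. We use polynomial approximation, as in \cite{az}. Choose polynomials $q_j$ with $q_j(0)=0$ such that, for $\phi_j(x)=x-q_j(x^2)$, the derivatives $\phi_j'$ tend to $0$ boundedly and pointwise on $(0,\sqrt R]$. By \eqref{eq:varsv} and convergence of moments,
\[ \lim_{j\to\iy}\limsup_{a\to\iy}\Var\big(\|Q\|_1-\tr q_j(S)\big)=0 . \]
By Parseval's identity, $V(\sqrt x-q_j)\lesssim\int_0^{2\pi}\phi_j'(|1+re^{i\theta}|)^2d\theta$, which also tends to $0$. Proposition \ref{prop:moments}(2) therefore extends to $\sqrt x$, and $V(\sqrt x)=\sigma^2+4\ell_1^2n/s$.

Suppose $r\to0$. Write $2\|Q\|_1=M+\|Q\|_2^2-\sum(\lambda_i-1)^2$. By \eqref{eq:varsv} and Proposition \ref{prop:moments}(1),
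\[ \Var\sum(\lambda_i-1)^2\lesssim\frac1n\E\tr(S-\Id)^2=\frac{My+O(r)}{n}=o(r^2). \]
Since $\tr(XX^*)^2=\tr(X^*X)^2$, we have
\[ \|Q\|_2^2=rT_{s,n}+2(M-rs)\xi+\textnormal{constant}, \]
where $T_{s,n}$ is built from $X^*$. As $rs\xi=o_\P(r)$, Lemma \ref{lem:purity} completes the proof of (2).

\subsection{The rank one term}

Suppose $\lim r>0$, so that $\tau\to\iy$. Write
\[ P=\begin{pmatrix}\tau'&x^T\\x'&Q'\end{pmatrix},\qquad \tau'=\tau+Q_{11}=\sqrt{1+rs}+o_\P(1). \]
Pinching gives $\|P\|_1\geq\tau'+\|Q'\|_1$. Subtracting from $P$ the rank one matrix with the same first row and column gives $\|P\|_1\leq\tau'+\|Q'\|_1+(|x|+|x'|)^2/(2\tau')$ when $\tau'>0$. It thus suffices to show that $\|Q\|_1-\|Q'\|_1=\ell_0+o_\P(1)$.

Let $S'=Q'Q'^T$. Jacobi's identity for complementary minors, applied to the matrix $\left(\begin{smallmatrix}\sqrt t&Q\\-Q^T&\sqrt t\end{smallmatrix}\right)$, yields
\[ \frac{\det(S'+t)}{\det(S+t)}=(e^TGe)(f^TFf)+(e^TKf)^2 . \]
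By Proposition \ref{prop:moments}(3), the coefficients of this series in $1/t$ agree, up to $o_\P(1)$, with those of $w=m(1-y+ytm)=1-tm$. From $yw^2-(t+1+y)w+1=0$ we get
\[ -\log w=\log\frac{t+1+y+\sqrt{(t+1+y)^2-4y}}{2}=\fc{\log(t+x)}_0 . \]
Expanding the logarithms gives $\tr q(S)-\tr q(S')=\fc{q}_0+o_\P(1)$ for every polynomial $q$. By interlacing, the numbers of singular values of $Q$ and $Q'$ above any level differ by at most $2$. On $\cG$, replacing $q_j$ by $\sqrt x$ therefore changes the left side by at most $2\int_0^{\sqrt R}|\phi_j'|$. Letting $j\to\iy$ proves the claim.

Suppose $r\to0$. Let $L$ consist of the last $M-1$ rows of $Q$, which are also those of $P$. By Lemma \ref{lem:norms} we may assume $LL^T\geq\frac14\Id$. For $x\neq0$ and $\bar x=x/|x|$,
\begin{equation}\label{eq:row}
|x|+\|L\|_1\geq\left\|\begin{pmatrix}x^T\\L\end{pmatrix}\right\|_1\geq|x|+\|L(\Id-\bar x\bar x^T)\|_1\geq|x|+\|L\|_1-2|L\bar x|^2 .
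\end{equation}
The second inequality is pinching, and the third follows by testing against $(LL^T)^{-1/2}L$.

Let $x=Q^Te$. By Proposition \ref{prop:moments}(4), $\E|Lx|^2\leq\E e^T(S-\Id)^2e=o(r)$, and $\E|Lf|^2\leq y$. The variable $b|x|^2$ has the law of $T_{b,as}$, so $|x|^2=1+O_\P(1/b+1/\sqrt{ns})$. Finally $\tau x^Tf=O_\P(\tau/b)=o_\P(r)$. Applying \eqref{eq:row} to $x$ and to $x+\tau f$, we find
\[ \|P\|_1-\|Q\|_1=\sqrt{|x|^2+\tau^2}-|x|+o_\P(r). \]
Near $t=1$, the derivative of $\sqrt{t+\tau^2}-\sqrt t$ is $O(\min(1,\tau))$. Since $\tau/\sqrt{ns}=1/b=o(r)$, we may replace $|x|$ by $1$. Together with \eqref{eq:smallr}, this proves (3). \qed

\section{Exponents: proof of Theorem \ref{thm:tails}}\label{sec:tails}

In this section constants may depend on $\e$, and $a$ is large. For $n\times s$ matrices $Y,Z$,
\begin{equation}\label{eq:lip}
\|(YZ^*)^R\|_1\leq a\|YZ^*\|_2\leq a\min(\|Y\|_\iy\|Z\|_2,\|Y\|_2\|Z\|_\iy).
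\end{equation}
By Gaussian isoperimetry, if $\P(X\in\cA)\geq\frac12$, then $\P(\mathrm{dist}(X,\cA)>t)\leq e^{-t^2}$. By Theorem \ref{thm:wishart}, $\|Q\|_1=(\kappa+o_\P(1))M$, uniformly when $s/a^2$ stays in a compact subset of $(0,\iy)$.

\subsection{Above the threshold}

We have $\|W^R\|_1/(ns)\leq\|Q\|_1/(a\sqrt s)+n^{-1/2}$. With probability at least $\frac34$ this is at most $1-\e/4$; for $s\geq100a^2$, use $\E\|Q\|_1\leq M$ and Markov's inequality. Hence the set $\cA$ of matrices $X$ with
\[ \|W^R\|_1\leq\tr W-\e ns/5,\qquad\|X\|_2\leq2\sqrt{ns},\qquad\|X\|_\iy\leq2(\sqrt n+\sqrt s) \]
has probability at least $\frac12$. On $\cA$ we have $a\|X\|_\iy\leq C\sqrt{ns}$. Let $\|Z\|_2\leq\eta\sqrt{bs}$ with $\eta\leq1$. By \eqref{eq:lip}, replacing $X\in\cA$ by $X+Z$ changes $\|W^R\|_1$ and $\tr W$ by at most $C\eta ns$. For small $\eta$ the new state is still undetected, so $p\leq\exp(-\eta^2bs)$.

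For the lower bound, let $\phi$ be a maximally entangled vector of Schmidt rank $a$. The realignment of $|\phi\rangle\langle\phi|$ has operator norm $1/a$, so $\|\rho^R\|_1\geq a\langle\phi,\rho\phi\rangle$. Now $\langle\phi,\rho\phi\rangle$ is at least the squared modulus of one coordinate of $\psi$, in a suitable basis. Thus $p\geq(1-1/a)^{ns-1}\geq e^{-2bs}$.

\subsection{Below the threshold: the lower bound}

Write $\psi=\sqrt{1-w}\,\psi_0+\sqrt w\,\psi_1$, where $\psi_0$ and $\psi_1$ are unit vectors in $e_1\otimes\C^b\otimes\C^s$ and in its orthogonal complement. The variables $w,\psi_0,\psi_1$ are independent, and $\P(w\leq t)\geq t^{ns}$ for $t\leq1$. Let $\rho_0$ be the marginal of $\psi_0$ on $\C^b$. Viewing $\psi_1$ as an $n\times s$ matrix, \eqref{eq:lip} gives
\[ \|\rho^R\|_1\leq\|\rho_0\|_2+3a\sqrt w\,\|\psi_1\|_\iy . \]
Since $\E\|\rho_0\|_2^2=(b+s)/(bs+1)\leq\frac45$, we have $\|\rho_0\|_2^2\leq\frac9{10}$ with probability at least $\frac19$. As $s\leq n$, we have $\|\psi_1\|_\iy\leq C/\sqrt s$ with probability at least $\frac12$. Hence $1-p\geq\frac1{18}(cs/a^2)^{ns}$. This has the required form because $s/a^2\leq1-\e$.

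\subsection{Below the threshold: proportional environments}

Fix $\delta>0$ and assume $\delta a^2\leq s\leq(1-\e)\kappa^2a^2$. We construct an entanglement witness of bounded operator norm.

Let $\tilde X$ be the nearest point to $X$ in $\{\|\cdot\|_\iy\leq3\sqrt n\}$, so that $\tilde X=X$ with probability $1-o(1)$. For a large constant $L$, let $U$ be the nearest point to $LQ(\tilde X)$ in $\{\|\cdot\|_\iy\leq1\}$. Both projections truncate singular values and are $1$-Lipschitz. So $X\mapsto\widehat U$ is $Cn^{-1/2}$-Lipschitz. By local unitary invariance $\E\widehat U$ is scalar, and its operator norm is at most $a/\sqrt n\leq1$. Gaussian concentration and a net in $\C^n$ give $\|\widehat U\|_\iy\leq C$ with probability $1-o(1)$. Moreover, when $\tilde X=X$,
\[ \tr(\widehat UW)=b\sqrt s\,\tr(U^TP)\geq b\sqrt s\,(\|Q\|_1-M/L-\tau). \]
Therefore, with probability at least $\frac12$,
\[ \tr\big((\widehat U-\Id)XX^*\big)\geq\e ns/5,\qquad\|\widehat U\|_\iy\leq C,\qquad\|X\|_2\leq2\sqrt{ns}. \]
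If $X'$ is within distance $c\sqrt{ns}$ of such an $X$, the same $U$ gives
\[ \|(X'X'^*)^R\|_1\geq\tr(\widehat UX'X'^*)>\tr(X'X'^*). \]
So $1-p\leq e^{-c^2ns}$, which is the claimed bound in this range.

\subsection{Below the threshold: small environments}

It remains to prove $1-p\leq t^{cns}$ when $t=(s/a^2)^{1/4}$ is below a small absolute constant. We use the inequality of Lata{\l}a and Oleszkiewicz \cite{lo}: if a symmetric convex body has inradius $w$ and standard Gaussian measure at most $\frac12$, its dilate by $u\leq\frac12$ has measure at most $(2u)^{w^2/4}$.

Let $a'=\lfloor a/2\rfloor$. Let $\sqrt{ns}\,Y$ and $Z$ be two disjoint blocks of $X$, each in $\C^{a'}\otimes\C^b\otimes\C^s$. Then $\sqrt{ns}\,(YZ^*)^R$ is a submatrix of $W^R$. Since $\rho$ and $\tr W$ are independent and $\P(\tr W\leq2ns)\geq\frac12$,
\begin{equation}\label{eq:decouple}
1-p\leq2\,\P\big(\|Y\|_2\leq2,\ \|(YZ^*)^R\|_1\leq2\sqrt{ns}\big).
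\end{equation}

We first flatten the marginals of $Y$, by a variant of tensor scaling (compare \cite{bgoww}). Put $w_1=w_2=t^2/a$ and $w_3=t^2/s$. Choose $0<T_i\leq\Id$ minimizing
\[ \langle Y,(T_1\otimes T_2\otimes T_3)Y\rangle-\sum_iw_i\log\det T_i , \]
and let $\tilde Y=(T_1\otimes T_2\otimes T_3)^{1/2}Y$. As a function of $T_i$ alone, this is $\tr(T_iR_i)-w_i\log\det T_i$ plus a constant, for some $R_i\geq0$. By strict convexity, $T_i=\min(1,w_i/R_i)$. The $i$th marginal of $\tilde Y$ is thus $\Sigma_i=\min(R_i,w_i)$, and
\[ \Sigma_i\leq w_i\Id,\qquad\mathrm{rank}(\Id-T_i)\leq\|\tilde Y\|_2^2/w_i . \]

Suppose that $\|\tilde Y\|_2\leq t/10$ and $\|Y\|_2\leq2$. Then there are orthogonal projections $\Pi_i$, of coranks $\lfloor a/100\rfloor,\lfloor a/100\rfloor,\lfloor s/100\rfloor$, with $\|(\Pi_1\otimes\Pi_2\otimes\Pi_3)Y\|_2\leq t$. The projections of corank $k$ on $\C^j$ have a $t$-net in operator norm of size $(C/t)^{2jk}$ \cite{as}. So the same inequality holds, with $7t$ in place of $t$, for one of at most $(C/t)^{0.06ns}$ fixed triples. Each such tensor product has rank at least $ns/4$. Bounding the Gaussian density by its maximum, each triple gives an event of probability at most $(Ct)^{ns/2}$. Altogether this case has probability at most $(Ct)^{0.4ns}$.

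Now condition on a $Y$ with $\|\tilde Y\|_2>t/10$. Replacing $Y$ by $\tilde Y$ can only increase the probability that $\|(YZ^*)^R\|_1\leq2\sqrt{ns}$. Indeed, $T_1$ and $T_2$ act by multiplying the realigned matrix by contractions. The factor $T_3$ decreases the covariance of $Z$, so Anderson's inequality applies.

Let $\Delta=(\tilde YZ^*)^R$. The Wick formula gives $\E\|\Delta\|_2^2=a'b\|\tilde Y\|_2^2$ and
\[ \E\|\Delta\|_4^4=a'b^2\tr\Sigma_1^2+a'^2b\tr\Sigma_2^2\leq2b^2t^2\|\tilde Y\|_2^2 . \]
By H\"older's inequality,
\[ \E\|\Delta\|_1\geq(\E\|\Delta\|_2^2)^{3/2}(\E\|\Delta\|_4^4)^{-1/2}\geq cat\sqrt n . \]
By \eqref{eq:lip}, the seminorm $Z\mapsto\|\Delta\|_1$ has Lipschitz constant at most $at/\sqrt s$. Its median is therefore at least $c'at\sqrt n$, and the corresponding ball has inradius at least $c'\sqrt{ns}$. The inequality of \cite{lo}, applied modulo the kernel of the seminorm, gives
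\[ \P\big(\|\Delta\|_1\leq2\sqrt{ns}\big)\leq\Big(\frac{C\sqrt s}{at}\Big)^{cns}=(Ct)^{cns}. \]
Inserting both cases in \eqref{eq:decouple} completes the proof. \qed

\section{Realigning states with a factor of fixed dimension}\label{sec:fixed}

For fixed $a$ and $b\to\iy$, it is shown in \cite{an} that $p\to1$ if $s<a^2$ and $p\to0$ if $s>a^2$. The latter limit is uniform in $s$. Indeed, $\|\rho^R\|_1^2\leq a^2\tr\rho^2$, and $\tr\rho^2-1/s$ is nonnegative with mean at most $1/n$. At the one remaining value of $s$, there is no zero-one law.

\begin{theorem}\label{thm:fixed}
Fix $a\geq2$ and $s\geq1$. As $b\to\iy$,
\[ 4bs^{3/2}\Big(\|\rho^R\|_1-\frac a{\sqrt s}\Big)\longrightarrow2\chi^2_{s^2-1}-\chi^2_{a^2-1} \]
in law, where the two chi-squared variables are independent. In particular,
\[ \lim_{b\to\iy}p(a,b,a^2)=\P\big(2\chi^2_{a^4-1}>\chi^2_{a^2-1}\big)\in(0,1). \]
\end{theorem}

\begin{proof}
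Split $\psi$ into $b\times s$ blocks $\psi_1,\dots,\psi_a$, so that $\rho$ has blocks $\psi_i\psi_j^*$. Define an operator $Z=(Z_{ij})$ on $\C^a\otimes\C^s$ by
\[ \psi_i^*\psi_j=\frac1{as}\big(\delta_{ij}\Id+b^{-1/2}Z_{ij}\big). \]
By the central limit theorem, $Z$ converges in law to a standard Gaussian vector in the space of traceless Hermitian matrices. Let $Z_1=\tr_{\C^s}Z$ and $Z_2=\tr_{\C^a}Z$. They depend on orthogonal components of $Z$. So $\|Z_1\|_2^2/s$ and $\|Z_2\|_2^2/a$ converge to independent variables $\chi^2_{a^2-1}$ and $\chi^2_{s^2-1}$.

The entry $(ij,kl)$ of $a^2s\,\rho^R(\rho^R)^*$ is
\[ a^2s\tr(\psi_k^*\psi_i\psi_j^*\psi_l)=\delta_{ik}\delta_{jl}+\frac{\delta_{jl}\tr Z_{ki}+\delta_{ik}\tr Z_{jl}}{s\sqrt b}+\frac{\tr(Z_{ki}Z_{jl})}{sb}. \]
The matrix given by the second term is traceless, with squared Hilbert--Schmidt norm $2a\|Z_1\|_2^2/(s^2b)$. The third has trace $\|Z_2\|_2^2/(sb)$. Expanding the square root at the identity,
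\[ a\sqrt s\,\|\rho^R\|_1=a^2+\frac{\|Z_2\|_2^2}{2sb}-\frac{a\|Z_1\|_2^2}{4s^2b}+O_\P(b^{-3/2}), \]
and the theorem follows.
\end{proof}

\end{document}
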